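# The global Whitham branch from the implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Ehrnström–Kalisch global bifurcation theorem for the Whitham equation. A short Fourier-series argument shows that a wave with one crest per period is nondegenerate, and is uniquely determined, once the distance from its crest to the limiting height is fixed. The implicit function theorem then continues the branch all the way, with no global bifurcation theory. The proof also shows that each branch is a single real-analytic graph, and it decides which alternatives in the theorem occur.

## 1. Known results and what is new

Unless stated otherwise, functions are real and $2\pi$-periodic. The steady Whitham equation is
$$
\mu\varphi-\varphi^2=m(D)\varphi,\qquad m(\xi)=\sqrt{\tanh\xi/\xi}. \tag{1}
$$
Fix $\alpha>\frac12$, put
$$
U=\{(\varphi,\mu)\in C^\alpha_{\rm even}\times(0,1):\ \varphi<\mu/2\},
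$$
and let $S$ be the set of solutions of (1) in $U$. For an integer $k\ge1$, a *local bifurcation curve* is an analytic curve $\varepsilon\mapsto(\varphi(\varepsilon),\mu(\varepsilon))\in S$ of $2\pi/k$-periodic solutions with
$$
\varphi(\varepsilon)=\varepsilon\cos kx+O(\varepsilon^2),\qquad \mu(0)=m(k).
$$

**Theorem (Ehrnström–Kalisch [EK, Theorem 4.4]).** *For each $k\geq 1$, the local bifurcation curve extends to a continuous curve $[0,\infty)\to S$ for which one of the following holds:*

- *(i) $\|\varphi(\varepsilon)\|_{C^\alpha}$ is unbounded as $\varepsilon\to\infty$;*
- *(ii) the curve approaches the boundary of $S$, that is, $\partial U$;*
- *(iii) the curve is periodic.*

The proof in [EK] carries a Lyapunov–Schmidt expansion to third order. It then applies the analytic global bifurcation theorem of Dancer [D] and Buffoni–Toland [BT, Theorem 9.1.1]. That theorem contains the main difficulty: it uses the structure theory of analytic varieties to pass through possible singular points of the solution set. Degree theory cannot replace it, because the connected sets that degree theory produces need not be path-connected [T].

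The strongest earlier result on the periodic branch that I know is due to Ehrnström and Wahlén [EW]. They exclude (iii) and obtain a highest wave of exact regularity $C^{1/2}$ as a limit. They also rely on analytic global bifurcation theory, as does the solitary-wave construction in [TWW]. The more direct solitary-wave construction in [ENW] takes the periodic branch as input, and notes that the periodic theory gives existence but not uniqueness at a given relative height. I know of no earlier construction of the periodic curve that avoids this theory.

We show that the branch has no singular points to pass through.

**Theorem 1.** *Let $k\ge1$ and $a_*=m(k)/2$.*

*(a) For each $a\in(0,a_*)$ there is exactly one $(\varphi_a,\mu_a)\in S$ such that $\varphi_a$ is $2\pi/k$-periodic, nonconstant and nonincreasing on $[0,\pi/k]$, and*
$$
\mu_a/2-\varphi_a(0)=a.
$$
*With $(\varphi_{a_*},\mu_{a_*})=(0,m(k))$, the map $a\mapsto(\varphi_a,\mu_a)$ is real-analytic from $(0,a_*]$ into $C^n\times\mathbb R$ for every $n$.*

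*(b) A local bifurcation curve exists. After a change of parameter $[0,\infty)\to(0,a_*]$, the curve in (a) agrees with any given local bifurcation curve for small $\varepsilon\ge0$.*

*(c) Along this curve both (i) and (ii) hold, and (iii) fails.*

This contains the Ehrnström–Kalisch theorem for every $k$. The method, the uniqueness and the global analytic parametrization are new. Part (c) is known from [EW]. We also reprove the accompanying regularity and convergence results of [EK].

**Theorem 2.** *Solutions in $S$ are smooth, and those with $\mu/2-\varphi\ge\delta>0$ are bounded in every $C^n$. Every sequence in $S$ has a subsequence converging uniformly to a solution $(\varphi,\mu)$ of (1) with $\varphi\in C^\beta$ for all $\beta<\frac12$. On the set $\{\varphi<\mu/2\}$, the limit is locally $C^\gamma$ for all $\gamma<1$.*

We use only textbook tools: Fourier series, Euler's products for $\sinh$ and $\cosh$, the Arzelà–Ascoli theorem, the Fredholm alternative, the analytic implicit function theorem, and Zygmund's description of Hölder spaces [St, Ch. V, §4]. The last says that, for $0<\gamma<2$ with $\gamma\ne1$, a continuous $f$ lies in $C^\gamma$ exactly when
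$$
\|f\|_\infty+\sup_{t>0}t^{-\gamma}\|\Delta_t^2f\|_\infty<\infty,\qquad \Delta_tf=f(\cdot+t)-f(\cdot-t),
$$
and that this expression is an equivalent norm.

Section 2 gives short proofs of the preliminary facts, which are essentially known. Section 3 contains the new argument, and Section 4 carries out the continuation.

## 2. Preliminaries

Fix $k$. We rescale the period to $2\pi$, so that $m(D)$ becomes the operator $L$ with multipliers $m_j=m(kj)$. Then
$$
1=m_0>m_1>m_2>\cdots,\qquad m_j\asymp j^{-1/2}\ \ (j\ge1),\qquad a_*=m_1/2.
$$
Write $\langle f,g\rangle=\frac2\pi\int_0^\pi fg\,dx$. The operator $L$ is symmetric for this product on odd functions, and also on even functions. Let $\mathcal O$ be the cone of odd $L^2$ functions that are nonnegative on $(0,\pi)$.

The positivity properties in the next lemma were first obtained in [EW], using Stieltjes functions.

**Lemma 3.**

*(a) $L$ preserves nonnegativity. If $0\ne f\in\mathcal O$, then $Lf\ge\delta\sin x$ on $(0,\pi)$ for some $\delta>0$.*

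*(b) $L:C^s\to C^{s+1/2}$ is bounded if $s\ge0$ and $s+\frac12\notin\mathbb N$.*

*Proof.* (a) Put $b_\ell=\ell\pi/k$ and $d_\ell=(\ell-\frac12)\pi/k$. Euler's products give
$$
m_j=\prod_{\ell\ge1}\frac{d_\ell}{b_\ell}\Bigl(1-\frac{b_\ell^2-d_\ell^2}{b_\ell^2+j^2}\Bigr)^{-1/2},
$$
with all factors in $(0,1]$. Thus $L=\prod_\ell L_\ell$, with strong convergence in $L^2$. By the binomial series, $L_\ell$ is a norm-convergent power series, with positive coefficients, in $G_\ell=(b_\ell^2-\partial_x^2)^{-1}$.

The operator $(b^2-\partial_x^2)^{-1}$ is convolution on $[-\pi,\pi]$ with a positive multiple of $\cosh (b(\pi-|x|))$. On odd functions it acts through the symmetric Dirichlet Green function
$$
\frac{\sinh (bx)\,\sinh (b(\pi-y))}{b\sinh (b\pi)}\ \ge\ \frac{b\sin x\sin y}{\sinh (b\pi)},\qquad 0\le x\le y\le\pi .
$$
So every $L_\ell$ preserves both nonnegativity and $\mathcal O$, and so do the infinite products. If $0\ne f\in\mathcal O$, then $g=(\prod_{\ell\ge2}L_\ell)f$ lies in $\mathcal O$, and $g\neq0$ because no multiplier vanishes. Hence $Lf=L_1g\ge\delta'G_1g\ge\delta\sin x$ on $(0,\pi)$.

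(b) Since $L1=1$, part (a) gives $\|Lf\|_\infty\le\|f\|_\infty$. By density of trigonometric polynomials, $L$ preserves continuity.

Let $f$ be continuous and fix $x$. Put $g(y)=f(x+y)-f(x-y)$ and $\sigma(y)=\operatorname{sgn}\sin y$. Then $2\|f\|_\infty\sigma\pm g\in\mathcal O$. So for $0<t<\pi$,
$$
|\Delta_tLf(x)|=|Lg(t)|\le2\|f\|_\infty L\sigma(t),
$$
where
$$
L\sigma(t)=\frac4\pi\sum_{j\ \rm odd}\frac{m_j}{j}\sin jt\le C\sum_{j\ge1} j^{-3/2}\min(1,jt)\le C\sqrt t .
$$
Applying this to $\Delta_tf$ gives $\|\Delta_t^2Lf\|_\infty\le Ct^{s+1/2}\|f\|_{C^s}$ for $0\le s<1$, which proves (b) for these $s$. The remaining cases follow because $L$ commutes with derivatives. ∎

For a $2\pi/k$-periodic $(\varphi,\mu)\in S$, put $u(x)=\mu/2-\varphi(x/k)$. Equation (1) becomes
$$
u^2-Lu=c, \tag{2}
$$
with $c=\mu^2/4-\mu/2<0$. Let $\Sigma$ be the set of continuous even functions $u>0$ that satisfy (2) for some constant $c<0$. Averaging (2) over a period gives
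$$
1+4c=\frac1\pi\int_0^\pi(1-2u)^2\,dx. \tag{3}
$$
In particular $-\frac14\le c<0$. The following bootstrap is the one used in [EK].

**Lemma 4.** *For $0\le\beta<\frac12$, the norms $\|u\|_{C^\beta}$ and $\|u^2\|_{C^{\beta+1/2}}$ are bounded on $\Sigma$. For $\delta>0$, the set $\{u\in\Sigma:u\ge\delta\}$ is bounded in every $C^n$.*

*Proof.* At a maximum of $u$, (2) gives $u^2<Lu\le u$. So $0<u<1$.

A $C^\beta$ bound on $u$ gives a $C^{\beta+1/2}$ bound on $u^2=c+Lu$. Since $|u(x)-u(y)|^2\le|u(x)^2-u(y)^2|$, this gives a $C^{\beta/2+1/4}$ bound on $u$. Starting from $\beta=0$, these exponents increase to $\frac12$.

If $u\ge\delta$, the square root is smooth on $[\delta^2,1]$. So $u=\sqrt{c+Lu}$ is bounded successively in $C^{1/4},C^{3/4},C^{5/4},\dots$ ∎

*Proof of Theorem 2.* Apply Lemma 4 with $k=1$. The first assertion is immediate. By Arzelà–Ascoli, any sequence has a subsequence along which $\mu$ converges and $u$ converges uniformly. The equation and the Hölder bounds on $u$ and $u^2$ pass to the limit. Where the limit $u$ is positive, it has the same local Hölder regularity as $u^2$. ∎

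By (3) and Lemma 4, the map $(\varphi,\mu)\mapsto u$ is a bijection from the $2\pi/k$-periodic members of $S$ onto $\Sigma\setminus\{\frac12\}$. Its inverse is
$$
\mu=1-\Bigl(\frac1\pi\int_0^\pi(1-2u)^2dx\Bigr)^{1/2},\qquad \varphi(x)=\frac\mu2-u(kx). \tag{4}
$$
These formulas are analytic in $u\not\equiv\frac12$, so we may work with $u$ alone.

Call $u\in\Sigma$ a **wave** if it is nonconstant and nondecreasing on $[0,\pi]$. Call an even function $V\in C^1$ **admissible** if $V'>0$ on $(0,\pi)$ and
$$
\langle Lf,f\rangle\le\langle Vf,f\rangle\qquad\text{for all odd Lipschitz }f. \tag{5}
$$

**Lemma 5.** *If $u$ is a wave, then $\inf_{(0,\pi)}u'/\sin x>0$, $u(0)<a_*<u(\pi)$, and $2u$ is admissible.*

*Proof.* Put $w=u'$ and $V=2u$. Differentiating (2) gives $Vw=Lw$, so the first claim follows from Lemma 3(a). Pairing with $\sin x$ gives $\langle(V-m_1)w,\sin x\rangle=0$. Hence the strictly increasing function $V-m_1$ changes sign on $(0,\pi)$, which is the second claim.

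For (5) we use the classical ground-state argument. An odd Lipschitz $f$ satisfies $|f|\le C|\sin x|$, so $g=f^2/w$ extends to a continuous odd function. For every real $\lambda$,
$$
g-2\lambda f+\lambda^2w=(f-\lambda w)^2/w\in\mathcal O .
$$
Apply $L$, evaluate at $x\in(0,\pi)$, choose $\lambda=f(x)/w(x)$, and multiply by $w(x)$. This gives
$$
wLg-2fLf+Vf^2\ge0\quad\text{on }(0,\pi).
$$
Integrate, and use $\langle w,Lg\rangle=\langle Vw,g\rangle=\langle Vf,f\rangle$. ∎

## 3. The key proposition

Both $\{\sin jx\}_{j\ge1}$ and $\{\sin(j-\frac12)x\}_{j\ge1}$ are orthonormal bases of $L^2(0,\pi)$. We first transfer (5) from the first basis to the second.

**Lemma 6.** *If $V$ is admissible and $\psi=\sum_{j\ge1}A_j\sin(j-\frac12)x\in L^2(0,\pi)$, then*
$$
\sum_{j\ge1} m_jA_j^2\le\langle V\psi,\psi\rangle .
$$

The idea is to replace $\psi$ by a family of odd functions whose mass lies, on average, at smaller $x$ and at lower frequencies. The first change lowers the $V$-term in (5), and the second raises the $L$-term.

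*Proof.* By density we may assume that the sum is finite. Put $s=\cos\frac x2$, and define an average over $t\in[0,1]$ by
$$
\mathbb E\,g(t)=\tfrac14g(1)+\tfrac34\int_0^1g(t)\,dt .
$$
For continuous $F$ on $[0,1]$,
$$
\mathbb E\int_0^\pi F(ts)\sin^2x\,dx=\int_0^\pi F(s)\sin^2\tfrac x2\,dx. \tag{6}
$$
Indeed, the left side equals $8\,\mathbb E\int_0^1F(ts)s^2\sqrt{1-s^2}\,ds$. With $r=ts$, this is
$$
\int_0^1F(r)\Bigl(2r^2\sqrt{1-r^2}+6\int_r^1s\sqrt{1-s^2}\,ds\Bigr)dr=2\int_0^1F(r)\sqrt{1-r^2}\,dr,
$$
which equals the right side.

The quotient $\sin((j-\frac12)x)/\sin\frac x2=1+2\sum_{1\le i<j}\cos ix$ is a polynomial of degree $j-1$ in $s^2=(1+\cos x)/2$. We may therefore write $\psi=P(s)\sin\frac x2$, with $P$ an even polynomial, and define the odd trigonometric polynomial
$$
R_t\psi=P(ts)\sin x=\sum_{j\ge1}B_j(t)\sin jx .
$$
The linear maps $R_t$ have three properties.

1. $\mathbb E\sum B_j^2=\sum A_j^2$. This is (6) with $F=P^2$.
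2. $\mathbb E\langle VR_t\psi,R_t\psi\rangle\le\langle V\psi,\psi\rangle$. To see this, write $V(x)=W(s)$. The function $W$ is decreasing, so $W(s)\le W(ts)$. Now use (6) with $F=WP^2$.
3. $R_t$ maps the span of $\{\sin(j-\frac12)x\}_{j\le n}$ into the span of $\{\sin jx\}_{j\le n}$. Indeed, for such $\psi$, $P(ts)$ is a polynomial in $\cos x$ of degree less than $n$.

By property 3, deleting the first $n$ terms of $\psi$ does not change $B_j$ for $j>n$. Applying property 1 to the remaining terms gives $\mathbb E\sum_{j>n}B_j^2\le\sum_{j>n}A_j^2$. Subtracting this from property 1 for $\psi$ itself, we get
$$
\sum_{j\le n}A_j^2\le\mathbb E\sum_{j\le n}B_j^2 .
$$
Multiply by $m_n-m_{n+1}>0$ and sum over $n\geq1$, using $m_n\to0$. Together with (5) and property 2, this gives
$$
\sum m_jA_j^2\le\mathbb E\sum m_jB_j^2\le\mathbb E\langle VR_t\psi,R_t\psi\rangle\le\langle V\psi,\psi\rangle .\qquad∎
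$$

**Proposition 7.** *Let $V$ be admissible, and let $h\in C^2$ be even. If $h(0)=0$ and $Vh-Lh$ is constant, then $h=0$.*

*Proof.* We pair the equation $(Vh)'=(Lh)'$ with $h\cot\frac x2$. The function $\psi=h/(2\sin\frac x2)$ is bounded on $(0,\pi)$. Since $h^2\cot\frac x2$ vanishes at both endpoints, integration by parts gives
$$
\bigl\langle(Vh)',h\cot\tfrac x2\bigr\rangle=\langle V\psi,\psi\rangle+\langle V'\sin x,\psi^2\rangle. \tag{7}
$$
Expand $\psi=\sum A_j\sin(j-\frac12)x$. Multiplying by $2\sin\frac x2$ and by $2\cos\frac x2$ gives, in $L^2$,
$$
h=A_1-\sum_{j\ge1}(A_j-A_{j+1})\cos jx,\qquad h\cot\tfrac x2=\sum_{j\ge1}(A_j+A_{j+1})\sin jx .
$$
By Parseval's identity,
$$
\bigl\langle(Lh)',h\cot\tfrac x2\bigr\rangle=\sum_{j\ge1}jm_j(A_j^2-A_{j+1}^2). \tag{8}
$$
Since $m_{j-1}\ge m_j$, the $N$th partial sum of this series is
$$
\sum_{j\le N}\bigl(jm_j-(j-1)m_{j-1}\bigr)A_j^2-Nm_NA_{N+1}^2\ \le\ \sum_{j\le N} m_jA_j^2 .
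$$
By Lemma 6, (8) is therefore at most $\langle V\psi,\psi\rangle$. As (7) and (8) are equal, $\langle V'\sin x,\psi^2\rangle\le0$. But $V'\sin x>0$ on $(0,\pi)$, so $\psi=0$. ∎

## 4. Proof of Theorem 1

Let $I$ be the set of values $u(0)$ taken by waves. By Lemma 5, $I\subset(0,a_*)$. Put
$$
X_n=\{v\in C^n:\ v\text{ even},\ v(0)=0\},\qquad Tv=Lv-(Lv)(0).
$$
By Lemma 3(b), $T$ is compact on $X_n$ for every integer $n\ge0$. For $u=a+v$ with $v\in X_n$, the function $u^2-Lu$ is constant exactly when
$$
2av+v^2-Tv=0. \tag{9}
$$

**Step 1: uniqueness.** Let $u_1,u_2$ be waves with $u_1(0)=u_2(0)$. The function $V=u_1+u_2$ is admissible, being the average of $2u_1$ and $2u_2$. For $h=u_1-u_2$, equation (2) shows that $Vh-Lh$ is constant. Proposition 7 gives $u_1=u_2$. We write $u_a$ for the wave with $u_a(0)=a$.

**Step 2: $I$ is open.** Let $n\ge2$. At a wave $u$, the derivative of (9) with respect to $v\in X_n$ is $2u-T$. This is a compact perturbation of an invertible multiplication operator. It is injective by Proposition 7, hence invertible.

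The implicit function theorem gives an analytic family of solutions for all nearby $a$. These solutions are waves, because the conditions $u>0$, $c<0$ and $\inf_{(0,\pi)} u'/\sin x>0$ persist under small even $C^2$ perturbations. So $I$ is open, and by Step 1 the map $a\mapsto u_a\in C^n$ is analytic on $I$.

**Step 3: $I$ is nonempty.** Following Crandall and Rabinowitz [CR], we divide out the amplitude. The function $v=\rho p$ solves (9) if $(p,\rho)\in X_n\times\mathbb R$ solves
$$
2ap+\rho p^2-Tp=0,\qquad p(\pi)=2. \tag{10}
$$
At $a=a_*$, one solution is $(p_0,0)$ with $p_0=1-\cos x$. The derivative with respect to $(p,\rho)$ there is
$$
(q,\eta)\mapsto\bigl(m_1q-Tq+\eta p_0^2,\ q(\pi)\bigr),
$$
a compact perturbation of an isomorphism.

Suppose $(q,\eta)$ is in its kernel. Pairing with $\cos x$ gives $\eta=0$, since $\langle p_0^2,\cos x\rangle=-2$. Since $m_j\ne m_1$ for $j\ge2$, we then have $q\in\operatorname{span}\{1,\cos x\}$. Finally, $q(0)=q(\pi)=0$ gives $q=0$.

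Hence, for every $n\ge0$, (10) has a locally unique analytic solution $(p(a),\rho(a))$ for $a$ near $a_*$. By uniqueness in $X_0$, it does not depend on $n$. Pairing (10) with $\cos x$ gives
$$
\rho(a)=(m_1-2a)\frac{\langle p,\cos x\rangle}{\langle p^2,\cos x\rangle},\qquad\text{so}\qquad\rho'(a_*)=-1 .
$$
For $a$ slightly below $a_*$, we have $\rho(a)>0$, $p(a)$ is $C^2$-close to $1-\cos x$, and $c$ is close to $a_*^2-a_*<0$. Therefore
$$
u_a=a+\rho(a)p(a) \tag{11}
$$
is a wave. Formula (11) also continues $u_a$ analytically across $a_*$, with $u_{a_*}\equiv a_*$.

**Step 4: $I$ is closed in $(0,a_*)$.** Let $a_i\in I$ tend to $a\in(0,a_*)$. Since $u_{a_i}\ge a_i$, Lemma 4 gives a subsequence converging in $C^2$ to an even solution $u\ge a$ of (2), nondecreasing on $[0,\pi]$. It is nonconstant, because $u(0)=a<a_*\le u(\pi)$ by Lemma 5. Also $c=a^2-Lu(0)\le a^2-a<0$. So $u$ is a wave.

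Thus $I=(0,a_*)$. Together with (4), this proves (a).

**Step 5: the local curve.** By (11), $\partial_au_a=\cos x$ at $a_*$. By (4), it follows that $\partial_a\mu_a=0$ and $\partial_a\varphi_a=-\cos kx$ there. So $\varepsilon=a_*-a$ parametrizes a local bifurcation curve.

Now take any local bifurcation curve, and write the corresponding functions $u$ as $a(\varepsilon)+v(\varepsilon)$ with $v(\varepsilon)\in X_0$. Then $a(0)=a_*$ and $v(\varepsilon)=\varepsilon p_0+O(\varepsilon^2)$. For small $\varepsilon\ne0$, put $\rho=v(\pi)/2$ and $p=v/\rho$. These solve (10) and tend to $(p_0,0)$ in $X_0\times\mathbb R$.

Local uniqueness in Step 3 gives $u=u_{a(\varepsilon)}$ and $\rho(a(\varepsilon))=\varepsilon+O(\varepsilon^2)$. Hence $a'(0)=-1$. Extend $a(\varepsilon)$ from a small interval $[0,\varepsilon_0]$ to a decreasing homeomorphism $[0,\infty)\to(0,a_*]$. This proves (b).

**Step 6: the alternatives.** The curve is injective, so (iii) fails. The point $(\varphi_a+a,\mu_a)$ lies in $\partial U$, at distance $a\to0$ from $(\varphi_a,\mu_a)$. So (ii) holds.

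For (i), let $N\ge1$ be an integer. Let $f=\sin Nx$ for $|x|\le\pi/N$, and $f=0$ elsewhere in $[-\pi,\pi]$. Since $\langle f',f'\rangle=N^2\langle f,f\rangle$, the modes $j\le2N$ carry at least three quarters of $\langle f,f\rangle$. So (5) and the monotonicity of $u_a$ give
$$
\tfrac34m_{2N}\le2u_a(\pi/N). \tag{12}
$$
As $u_a(0)=a$, it follows that
$$
\liminf_{a\to0}\frac{u_a(\pi/N)-u_a(0)}{(\pi/N)^\gamma}\ge\tfrac38\,m_{2N}(N/\pi)^\gamma\asymp N^{\gamma-1/2}.
$$
Since $N$ is arbitrary, $\|u_a\|_{C^\gamma}\to\infty$ for every $\gamma\in(\frac12,1)$. Hence $\|\varphi_a\|_{C^\alpha}\to\infty$. This proves (c). ∎

**Remark.** The proof also recovers the existence of a cusped highest wave, which was left open in [EK] and established in [EW]. By Lemma 4, $u_a$ has a uniform limit point $u$ as $a\to0$. It satisfies $u(0)=0$, and (12) with monotonicity gives $u(x)\ge\delta|x|^{1/2}$ on $[-\pi,\pi]$. Since $u$ is continuous and nonconstant with values in $[0,1]$, its speed (4) lies in $(0,1)$. We do not reprove the matching $C^{1/2}$ upper bound of [EW], and we make no uniqueness claim at $a=0$.

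**Related work on uniqueness.** Proposition 7 is a periodic relative of a theorem of Frank, Lenzmann and Silvestre [FLS]. They show that a decaying radial solution of a linear fractional Schrödinger equation with monotone potential vanishes identically if it vanishes at the origin. Their proof uses an extension problem and a monotonicity formula. Jiang, Zeng and Zhou [JZZ] prove uniqueness and nondegeneracy for nonlinear fractional equations on the line by variational convexity. Neither result is used here.
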